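\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\lm}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qcoh}{QCoh}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
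\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\vspace{2mm}}

\begin{document}

\begin{center}
\LARGE \textbf{Non-commutative K3 surfaces and Artin's dichotomy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Artin conjectured that a non-commutative projective surface is birationally ruled unless its function field is finite over its centre. With a view to proving this by Mori theory, Chan and Nyman introduced the class of non-commutative smooth proper surfaces. We show that the dichotomy is false in their class. Every polarised K3 or abelian surface gives a counterexample with trivial canonical bundle. The function fields are finitely generated Calabi-Yau division algebras of homological transcendence degree two. In the K3 case they depend on 19 moduli, and none of them has a projective model. We also show that the very general K3 example of degree at least four is a flat deformation of a commutative elliptic K3 surface.
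\end{abstract}

The base field $k$ is algebraically closed of characteristic zero throughout.

\section{Introduction}

The central problem on non-commutative surfaces is to find their function fields. Artin [A] proposed a list of the division algebras arising from well-behaved graded domains of Gelfand-Kirillov dimension three. It has two halves. The first consists of algebras finite over their centre. The second consists of the skew fields $k(C)(t;\sigma)$ and $k(C)(t;\delta)$, where $C$ is a curve, together with the Sklyanin skew fields. We call the members of the second half {\em birationally ruled}. The list was suggested by deformation theory. A commutative surface with a non-zero Poisson structure is birationally ruled, K3 or abelian, and the last two are discarded because their polarisations do not survive a non-commutative deformation. See [StV] for a survey, and [Ra] for the geometry of the ruled case.

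The dichotomy resembles that of the minimal model program, which Chan and Ingalls [CI] carried out for orders. Chan and Nyman [CN] began such a program for abstract surfaces. They defined a {\em non-commutative smooth proper surface} to be a strongly noetherian category of global dimension two with finite Ext groups, Serre duality, a dimension function and well-behaved Hilbert schemes (see definition~\ref{dsurface}). No polarisation is assumed. In this setting they constructed Mori contractions, as a step towards showing that a surface whose canonical class is not nef is ruled. To obtain the dichotomy, one would also have to show that the surfaces with nef canonical class have function fields finite over their centre. The one-dimensional case is encouraging. Reiten and Van den Bergh [RV] classified noetherian hereditary categories with Serre duality without using a polarisation, and no new function fields appeared.

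We show that this second step fails, because K3 and abelian surfaces do have non-commutative counterparts. The main result of part~I is the following.

\begin{thm}\label{tsurface}
Let $S$ be a K3 or abelian surface and $H$ an ample divisor. The tilt of $\coh S$ at $H$-slope zero is the category $\mo Y$ of a non-commutative smooth proper surface $Y=Y(S,H)$. The functor $-\otimes\omega_Y$ is the identity, the dimension function is continuous and finitely partitive, $Y$ has no points, and $D^b(\mo Y)\simeq D^b(\coh S)$.
\end{thm}

In particular $Y$ is saturated, and it contains none of the curves contracted in [CN]. Its derived category is that of a commutative surface. The function field, however, depends on the abelian category, and in part~II we find that it is very far from commutative.

\begin{thm}\label{tfield}
The surface $Y(S,H)$ has a function field $D=D(S,H)$, with the following properties.
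\begin{enumerate}
\item[i)] $D$ is a finitely generated division algebra with centre $k$. It is 2-Calabi-Yau and has homological transcendence degree two. The centraliser of any element outside $k$ is the function field of a commutative curve.
\item[ii)] There is no $k$-algebra homomorphism from $D$ to a matrix ring over the quotient division ring of a domain of subexponential growth.
\end{enumerate}
In particular, $D$ is neither finite over its centre nor birationally ruled, and it is not the function field of any noetherian connected graded domain.
\end{thm}

These fields vary in large families.

\begin{thm}\label{tmoduli}
Let $S,S'$ be complex K3 surfaces. If $D(S,H)\simeq D(S',H')$ as $\C$-algebras, then the transcendental lattices of $S$ and $S'$ are isomorphic as integral Hodge structures. Hence $(S,H)\mapsto D(S,H)$ has countable fibres on each 19-dimensional moduli space of polarised K3 surfaces.
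\end{thm}

One might suspect that $Y$ only satisfies the letter of the definition. Part~III shows that it is a deformation of a commutative surface, just as a quantum plane is.

\begin{thm}\label{tdeform}
Let $k_0$ be algebraically closed of characteristic zero, $R=k_0[[t]]$, and $k$ the algebraic closure of $\K=k_0((t))$. Let $X$ be a K3 or abelian surface over $k_0$ with an elliptic fibration which has a section and integral fibres. Let $(\cS,H)$ be a smooth polarised deformation of $X$ over $R$ whose geometric generic fibre $S$ has Picard number one.
\begin{enumerate}
\item[i)] There is a flat $R$-linear noetherian abelian category $\cC$, with $D^b(\cC)\simeq D^b(\coh\cS)$, whose closed fibre is $\coh X$ and whose geometric generic fibre is $\mo Y(S,H)$.
\item[ii)] Suppose that $H$ has degree one on the elliptic fibres. Then $D(S,H)=D_{\K}\otimes_{\K}k$, where $D_{\K}$ has a discrete valuation with uniformiser $t$ and residue field $k_0(X)$.
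\end{enumerate}
\end{thm}

The terms in i) are explained in section~\ref{sfamily}. A very general complex polarised K3 surface of degree at least four arises in this way (corollary~\ref{cgeneral}). So the dichotomy fails in any class of surfaces which contains the commutative ones and is closed under such deformations.

Artin's conjecture in its original form, for graded domains of Gelfand-Kirillov dimension three, is not contradicted, since by theorem~\ref{tfield} our surfaces have no projective model. What follows is that a proof of it must use the polarisation, or some other input beyond the axioms of [CN]. It also follows that there is no non-commutative Chow lemma for smooth proper surfaces.

We now describe related work. The tilted category is due to Bridgeland [Br08], following [HRS]. It is known to be noetherian, and Huybrechts [Hu08] found its simple objects. Bondal and Van den Bergh [BV] used tilts on curves to produce unusual saturated categories. Quot spaces in tilted hearts have been studied by Rota [Ro], who relates them to stable pairs, and by Giacomini [Gi]. Our proof that they are projective uses the framed modules of Huybrechts and Lehn [HL95]. The appearance of a division ring as a quotient of a tilt has a precedent in Le Bras' work on Banach-Colmez spaces [LB]. Part~III rests on the known principle that a Fourier-Mukai transform can exchange commutative and non-commutative deformations [To], [ABP], [Ra]. The idea of lifting a t-structure from a special fibre also occurs in work announced by Li, Macr\`i, Perry, Stellari and Zhao; we prove the case we need by an argument in the style of Langton [La]. Finally, the phrase ``non-commutative K3 surface'' is often applied to triangulated categories [MS]. Here it always refers to an abelian category.

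\textbf{Notation:} $S$ is always a K3 or abelian surface over $k$ and $H$ is an ample divisor. The construction depends only on the ray of $H$, so in parts~I and II we take $H$ very ample. We let $e>0$ generate the group $H.\mathrm{Pic}\,S\subseteq\Z$ and put
$$\rho(E)=c_1(E).H/e\in\Z$$
for a sheaf or complex $E$ on $S$, or on its base change to a field extension. A subscript $R$ denotes base change to a commutative $k$-algebra $R$.

\part{Surfaces obtained by tilting}

In this part we prove theorem~\ref{tsurface}. Most of the work concerns base change. The Hilbert schemes are constructed first, and their projectivity is then used to show that $Y$ is strongly noetherian.

\section{Background on smooth proper surfaces and tilting}

A {\em quasi-scheme} $Y$ is a $k$-linear Grothendieck category $\Mod Y$, and $\mo Y$ denotes its noetherian objects. Following [AZ01], $\Mod Y_R$ is the category of objects with an $R$-action. For such an object $M$, the functor $M\otimes_R-$ is the right exact functor which commutes with direct sums and sends $R$ to $M$. If it is exact, $M$ is {\em flat}. We say $Y$ is {\em strongly noetherian} if $\Mod Y_R$ is locally noetherian for all noetherian $R$. For $M\in\mo Y$, the functor $\Hilb(M)$ sends a noetherian $R$ to the set of flat quotients of $M\otimes_kR$.

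\begin{defn}[{[CN, section~3]}]\label{dsurface}
A {\em non-commutative smooth proper surface} is a strongly noetherian quasi-scheme $Y$ with the following data and properties.
\begin{enumerate}
\item $\Mod Y$ has global dimension two, and $\Ext^i_Y(M,N)$ is a finite $R$-module for $R$ noetherian, $M\in\mo Y$, $N\in\mo Y_R$.
\item There is an auto-equivalence $-\otimes\omega_Y$ of $\mo Y$ with natural isomorphisms $\Ext^i(M,N)\simeq\Ext^{2-i}(N,M\otimes\omega_Y)^*$.
\item There is an exact dimension function $\dim:\mo Y\lm\{-\infty,0,1,2\}$, invariant under $-\otimes\omega_Y$.
\item There is a 2-critical object $\cO_Y$, and every zero-dimensional $P$ satisfies $\Ext^1(P,\cO_Y)=0$ and $\Hom(\cO_Y,P)\neq0$.
\item Each $\Hilb(M)$ is represented by a separated scheme, locally of finite type, which is a countable union of projective schemes.
\item An injective or surjective map between two members of a flat family over a connected scheme of finite type is an isomorphism.
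\end{enumerate}
\end{defn}

The dimension function is {\em continuous} if it is constant in flat families over integral schemes of finite type. It is {\em finitely partitive} if, for each $M$, chains of submodules with all factors of dimension $\dim M$ have bounded length. A {\em point} is a simple zero-dimensional module.

\begin{defn}
A division algebra $D$ is the {\em function field} of $Y$ if the quotient of $\mo Y$ by the modules of dimension at most one is equivalent to $\mo D$, with $\cO_Y$ corresponding to $D$.
\end{defn}

For $Y=\mathrm{Proj}\,A$ with $A$ a domain, this is the degree zero part of the graded quotient ring, as usual.

Let $(\cT,\cF)$ be a torsion pair in an abelian category $\mathcal{G}$. Its {\em tilt} consists of the complexes $M$ with $\cH^{-1}(M)\in\cF$, $\cH^0(M)\in\cT$ and no other cohomology. It is the heart of a t-structure [HRS], whose cohomology functors we denote by $\tH^i$. We use three facts.
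\begin{itemize}
\item[(T1)] The subobjects in the tilt of an object $F\in\cT$ are the maps $\phi:K\lm F$ in $\mathcal{G}$ with $K\in\cT$ and $\ker\phi\in\cF$. This is immediate from the long exact sequence in cohomology.
\item[(T2)] If every object of $\mathcal{G}$ is a quotient of an object of $\cF$, then the inclusion of the tilt extends to an equivalence of its bounded derived category with $D^b(\mathcal{G})$ [BV, proposition~5.4.3]. Both are identified with the bounded derived category of the exact category $\cF$, so this also holds for dg enhancements.
\item[(T3)] If $\mathcal{G}$ is the category of quasi-coherent sheaves on a noetherian scheme and $\cF$ is closed under direct limits, then the tilt is a locally coherent Grothendieck category. Its finitely presented objects are those with coherent cohomology [Sa, theorem~5.2].
\end{itemize}

\section{The quasi-scheme $Y$ and base change}

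In this section we define $Y$ and describe $Y_R$ in terms of sheaves on $S_R$.

For a field $\kappa\supseteq k$, let $\cF(\kappa)$ consist of the torsion-free coherent sheaves on $S_\kappa$ which have no subsheaf with $\rho>0$. Let $\cT(\kappa)$ consist of the coherent sheaves all of whose non-zero torsion-free quotients have $\rho>0$. By existence and uniqueness of Harder-Narasimhan filtrations [HL10, chapter~1], this is a torsion pair, and membership of either class is unaffected by field extension.

For any $R$, let $\bT_R$ be the class of quasi-coherent sheaves on $S_R$ which, as $\cO_S$-modules, are unions of sheaves in $\cT(k)$. Let $\bF_R$ be the class of those which receive no non-zero $\cO_S$-linear map from a sheaf in $\cT(k)$. For $R=k$ this is a torsion pair. The torsion subsheaf is stable under all endomorphisms, so $(\bT_R,\bF_R)$ is a torsion pair for every $R$. Both classes are closed under direct limits.

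Let $\cB_R$ be the tilt. For $R$ noetherian, let $\cA_R\subset\cB_R$ consist of the objects with coherent cohomology, which we call {\em coherent}. Subsheaves of coherent sheaves are coherent, so $\tH^i$ sends $D^b(\coh S_R)$ to $\cA_R$. By (T3) we may make the following definition.

\begin{defn}
$Y=Y(S,H)$ is the quasi-scheme with $\Mod Y=\cB_k$.
\end{defn}

\begin{lemma}\label{lbase}
We have $\Mod Y_R\simeq\cB_R$. An object $M\in\cB_R$ is flat if and only if $M\lten_RP\in\cB_R$ for every $R$-module $P$, and in that case $M\otimes_RP=M\lten_RP$.
\end{lemma}
\pf Extension and restriction of scalars along $k\lm R$ are exact on sheaves and preserve $\bT$ and $\bF$. They therefore give exact adjoint functors between $\cB_k$ and $\cB_R$, and restriction reflects isomorphisms. By Beck's theorem, $\cB_R$ is the category of modules over the monad $-\otimes_kR$, which is $\Mod Y_R$.

The sheaf $\cH^0(M)\otimes_RP$ lies in $\bT_R$, so $\tH^i(M\lten_RP)=0$ for $i>0$. Hence $\tH^0(M\lten_R-)$ is right exact. It agrees with $M\otimes_R-$ on free modules, and so on all modules. Its left derived functors are the $\tH^{-i}(M\lten_R-)$, which gives the criterion.\epf

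\begin{lemma}\label{lfield}
For a field $\kappa$, the coherent members of $\bT_\kappa$ and $\bF_\kappa$ are $\cT(\kappa)$ and $\cF(\kappa)$.
\end{lemma}
\pf It suffices to compare the torsion-free classes. If $N\in\cF(\kappa)$ and $T\in\cT(k)$, then $\Hom_S(T,N)=\Hom(T_\kappa,N)=0$. If a coherent sheaf is not in $\cF(\kappa)$, it has a non-zero subsheaf $G$ which is zero-dimensional or has $\rho(G)>0$. We must show $G\notin\bF_\kappa$. In the first case $\Hom_S(\cO(H),G)\neq0$.

In the second case $G$ descends to a finitely generated field, so we may assume $\kappa=k(V)$ for a projective variety $V$ of dimension $m$. Extend $G$ to a coherent sheaf $\mathcal{G}$ on $S\times V$ which is torsion-free over $V$. The direct image $G_n$ of $\mathcal{G}\otimes\cO_V(n)$ on $S$ is a coherent $\cO_S$-submodule of $G$. By Riemann-Roch, $2e\rho(E)=\chi(E(H))-\chi(E(-H))$ for every $E$. Computing Euler characteristics on $S\times V$ by projecting to $V$ gives, for $n\gg0$,
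$$\rho(G_n)=\rho(G)\deg(V)\,n^m/m!+O(n^{m-1})>0.$$
Thus $G_n\notin\cF(k)$.\epf

\begin{lemma}\label{lres}
Let $M\in\cA_k$.
\begin{enumerate}
\item[i)] $M$ embeds in $N[1]$ for some $N\in\cF(k)$, and for all $n\gg0$ the object $N[1]$ is a quotient of a finite sum of copies of $\cO(-nH)[1]$.
\item[ii)] There is an exact sequence $0\lm I\lm F\lm M\lm0$ in $\cA_k$ with $I,F\in\cT(k)$ and $I$ locally free.
\end{enumerate}
\end{lemma}
\pf Represent $M$ by a two-term complex $N\lm P$, where $P$ is a sum of negative powers of $\cO(H)$. Then $N$ is an extension of a subsheaf of $P$ by $\cH^{-1}(M)$, so $N\in\cF(k)$ and $M$ is the kernel of $N[1]\lm P[1]$. A surjection $\cO(-nH)^r\lm N$ has kernel in $\cF(k)$, so its shift is an epimorphism. This proves i). For ii), embed $N$ in $I=\cO(nH)^r$ with $n>0$ and let $F=(I\oplus P)/N$. Then $M$ is the cone of $I\lm F$, and $F$ is an extension of $\cH^0(M)$ by a quotient of $I$.\epf

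Put $\lambda(M)=\chi(M)-3\rk M$, an additive function on complexes. The next lemma is essentially in [Br08, section~7]. We include a proof since we need it over arbitrary fields.

\begin{lemma}\label{lnoeth}
Let $\kappa$ be a field. Then $\cA_\kappa$ is noetherian and $\rho\geq0$ on it. A non-zero object with $\rho=0$ has $\lambda>0$, and so has finite length.
\end{lemma}
\pf Clearly $\rho(M)\geq0$, with equality exactly when $\cH^0(M)$ has finite length and $N=\cH^{-1}(M)$ is slope semistable of degree zero. Filtering such an $N$ by stable sheaves shows that $h^0(N)$ and $h^2(N)=\dim\Hom(N,\cO)$ are at most $\rk N$. Hence $\lambda(N[1])\geq\rk N$, and the last assertion follows.

Consider epimorphisms $M_1\lm M_2\lm\cdots$ and let $U_i=\ker(M_1\lm M_i)$. Discarding initial terms, we may assume that $\rho(M_i)$ and $\cH^0(M_i)$ are constant. The quotient $N=\cH^{-1}(M_1)/\cH^{-1}(U_i)$ is independent of $i\gg0$, and
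$$0\lm N\lm\cH^{-1}(M_i)\lm\cH^0(U_i)\lm0$$
is exact. The last term has finite length and the middle term is torsion-free. So the $\cH^{-1}(M_i)$ form an increasing chain in the double dual of $N$, and it stabilises.\epf

\section{Hilbert schemes and framed modules}

Fix $F\in\cT(k)$. By (T1), a quotient of $F$ in $\cA_k$ is described by a map of sheaves to $F$. In this section we show that these maps have projective moduli.

An {\em admissible family} over a noetherian scheme $B$ is a $B$-flat coherent sheaf $K$ on $S\times B$ with a map $\phi:K\lm F_B$, such that $K_b\in\cT(\kappa(b))$ and $\ker\phi_b\in\cF(\kappa(b))$ for every $b\in B$.

\begin{prop}\label{pflat}
Let $R$ be noetherian and $\phi:K\lm F_R$ a map of coherent sheaves. Then $(K,\phi)$ is admissible if and only if $K\in\bT_R$ and $\phi$ is a monomorphism in $\cB_R$ with flat cokernel.
\end{prop}
\pf Let $Q$ be the cone of $\phi$. For an $R$-module $P$ there is a triangle
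$$K\lten_RP\lm F\otimes_kP\lm Q\lten_RP.$$
Assume the second condition. The last two terms lie in $\cB_R$ and the first has $\tH^1=0$. So the first term is a subobject of $F\otimes_kP$ in $\cB_R$, and by (T1) it is a sheaf. Thus $K$ is $R$-flat. Taking $P$ to be a residue field gives admissibility, by (T1) and lemma~\ref{lfield}.

Conversely, let $(K,\phi)$ be admissible. Suppose $K$ has a non-zero quotient $N\in\bF_R$, and let $\mathfrak{p}\subset R$ be a prime minimal over its annihilator. Then $N_{\mathfrak{p}}$ is a non-zero member of $\bF_R$ and a quotient of some $K\otimes_RR_{\mathfrak{p}}/\mathfrak{p}^nR_{\mathfrak{p}}$. The latter is an iterated extension of copies of $K\otimes_R\kappa(\mathfrak{p})\in\bT_R$, a contradiction. Hence $K\in\bT_R$.

The functor $P\mapsto\ker(\phi\otimes_RP)$ is left exact and commutes with direct limits. Its value lies in $\bF_R$ for $P=\kappa(\mathfrak{p})$, hence for $P=R/\mathfrak{p}$, hence for all finitely generated $P$, and so for all $P$. Therefore $Q\lten_RP\in\cB_R$ for all $P$, and lemma~\ref{lbase} applies.\epf

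We recall the theorem of Huybrechts and Lehn. Write $p_K$ for the Hilbert polynomial of $K$, and fix a rational polynomial $\delta$ of degree at most one with positive leading coefficient. A pair $(K,\phi:K\lm F)$ with $\phi\neq0$ and $r=\rk K>0$ is {\em stable} if every subsheaf $0\neq K'\neq K$, of rank $r'$ say, satisfies
\begin{equation}\label{estable}
r\,(p_{K'}-\varepsilon\delta)<r'\,(p_K-\delta).
\end{equation}
Here $\varepsilon=0$ if $K'\subseteq\ker\phi$ and $\varepsilon=1$ otherwise. The pair is {\em semistable} if the weak inequalities hold. By [HL95, theorem~0.1], semistable pairs with given $p_K$ have a projective coarse moduli scheme, in which the stable pairs form an open subscheme which is a fine moduli space.

\begin{prop}\label{pmoduli}
Admissible families are represented by a countable disjoint union of projective schemes.
\end{prop}
\pf Fix $p_K(n)=\frac12rH^2n^2+an+\chi(K)$, where $a=c_1(K).H$. If $r=0$, a pair is admissible exactly when $\phi$ is injective, and we obtain a Quot scheme of $F$. If $r>0$, admissibility forces $a>0$ and $\phi\neq0$. Take $\delta(n)=(a-\frac12)n$. It suffices to show that admissible, stable and semistable pairs are the same. Put $a'=c_1(K').H$. The quadratic terms in (\ref{estable}) cancel.

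Suppose $\varepsilon=0$. If $r'=0$, even the weak inequality fails. If $r'>0$, the right side minus the left has linear coefficient $\frac12r'-ra'$. This is never zero, and is positive exactly when $a'\leq0$. So these inequalities, weak or strict, say that $\ker\phi\in\cF$.

Suppose $\varepsilon=1$, and put $r''=r-r'$, $a''=a-a'$. If $r''=0$, the strict inequality holds. If $r''>0$, the linear coefficient is $ra''-\frac12r''$. This is never zero, and is positive exactly when $a''>0$.

Thus admissible pairs are stable. For a semistable pair we have $\ker\phi\in\cF$. Moreover every quotient $K/K'$ of positive rank has positive degree, by the last paragraph if $\varepsilon=1$, and because $a''\geq a$ if $\varepsilon=0$. Hence $K\in\cT$.\epf

\section{The geometric hypotheses}

\begin{thm}\label{tstrong}
$Y$ is strongly noetherian, and $\mo Y_R=\cA_R$ for every noetherian $R$.
\end{thm}
\pf By (T3) and lemma~\ref{lbase}, we must show that each object of $\cA_R$ has the ascending chain condition on coherent subobjects. By noetherian induction we assume the theorem for all proper quotients of $R$. Then a coherent object killed by a non-zero element of $R$ is noetherian. If $ab=0$ with $a,b\neq0$, this applies to $aM$ and $M/aM$. So we may assume $R$ is a domain, with field of fractions $\kappa$. Localisation $\cB_R\lm\cB_\kappa$ is exact, and a coherent object with zero localisation is killed by a non-zero element of $R$.

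By lemma~\ref{lres}ii), the objects $F_R$ with $F\in\cT(k)$ generate $\cB_R$. It therefore suffices to consider a chain $K_1\subseteq K_2\subseteq\cdots$ of coherent subobjects of $F_R$. By lemma~\ref{lnoeth}, we may assume they all have the same localisation. This is a $\kappa$-point of one of the projective schemes $Z$ of proposition~\ref{pmoduli}. Let $B\subseteq Z\times\spec R$ be its closure. Then $B$ is an integral projective $R$-scheme with generic fibre $\spec\kappa$.

Let $Q$ be the cone of the universal pair on $S\times B$, let $\pi:S\times B\lm S_R$ be the projection, and put
$$G=\tH^0(R\pi_*Q).$$
Since $\pi$ is proper, $G$ is coherent. There is a natural map $F_R\lm G$, and its localisation is the quotient map by $(K_1)_\kappa$.

We claim that each non-zero $a\in R$ acts injectively on $G$. Let $Q'$ be the cone of $a$ on $Q$. Over an affine open $\spec R'\subseteq B$ it equals $Q\lten_{R'}R'/aR'$, which lies in $\cB_{R'}$ by proposition~\ref{pflat}. The Mayer-Vietoris sequence and induction on the size of an affine cover give $\tH^i(R\pi_*Q')=0$ for $i<0$. The case $i=-1$ proves the claim.

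The image of $K_i$ in $G$ has zero localisation, so it is zero by the claim. Thus every $K_i$ lies in the coherent object $K=\ker(F_R\lm G)$. Now $K/K_1$ has zero localisation, so it is noetherian, and the chain stabilises.\epf

Fix a line bundle $\cL$ on $S$ with $\rho(\cL)=1$ and put $\cO_Y=\cL$. For non-zero $M\in\mo Y$ define
$$\dim M=\begin{cases}2&\text{if }\rho(M)>0,\\1&\text{if }\rho(M)=0.\end{cases}$$
So $\rho$ plays the role of the rank on $Y$. Proposition~\ref{pdim} will give a geometric reason for this definition.

\vspace{2mm}
\noindent\textbf{Proof of theorem~\ref{tsurface}.} Every quasi-coherent sheaf is a quotient of a sum of negative powers of $\cO(H)$. So (T2) gives $D^b(\mo Y)\simeq D^b(\coh S)$ and $D^b(\Mod Y)\simeq D^b(\qcoh S)$. For $M\in\mo Y$ and $N\in\mo Y_R$ we obtain
$$\Ext^i_Y(M,N)=\Hom_{D(S_R)}(M_R,N[i]),$$
which is a finite $R$-module. Serre duality on $S$ gives hypothesis~2 with $-\otimes\omega_Y$ the identity. It also shows that, on $\mo Y$, we have $\Ext^3=0$ and $\Ext^2(M,M)\neq0$ for $M\neq0$. As $\Mod Y$ is locally noetherian, its global dimension is two. This gives hypothesis~1.

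Lemma~\ref{lnoeth} shows that $\dim$ is exact and finitely partitive, which gives hypothesis~3. A non-zero submodule of $\cO_Y$ is a sheaf in $\cT(k)$ with a non-zero map to $\cL$. It is not of finite length, so it has $\rho\geq1$. Hence $\cO_Y$ is 2-critical. There are no zero-dimensional modules, so hypothesis~4 holds.

For $F\in\cT(k)$, hypothesis~5 follows from propositions~\ref{pflat} and \ref{pmoduli}. For general $M$, take $0\lm I\lm F\lm M\lm0$ as in lemma~\ref{lres}. Then $\Hilb(M)$ is the subfunctor of $\Hilb(F)$ given by the quotients $Q$ for which the map $s:I_R\lm Q$ vanishes. The complex $\RHom(I_R,Q)$ is perfect over $R$, commutes with base change, and its fibres have no negative cohomology. So locally it is a complex of finite free modules $C^0\lm C^1\lm\cdots$. Since $s\in C^0$, its vanishing defines a closed subscheme.

Finally, a flat object of $\mo Y_R$ is a quotient of some $F_R$. By proposition~\ref{pflat} it is the cone of a map of $R$-flat coherent sheaves, so $\rho$ and $\lambda$ are locally constant on its fibres. Hence $\dim$ is continuous. In the situation of hypothesis~6, the kernel and cokernel have $\rho=\lambda=0$, and vanish by lemma~\ref{lnoeth}.\epf

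\part{The function field}

In this part we prove theorems~\ref{tfield} and \ref{tmoduli}. We let $\cQ$ denote the quotient of $\mo Y$ by the modules of dimension at most one.

\section{Existence}

\begin{prop}\label{pintegral}
In $\cQ$, the object $\cO_Y$ is simple and every $M$ is isomorphic to $\cO_Y^{\rho(M)}$. Hence $D=\End_{\cQ}(\cO_Y)$ is the function field of $Y$.
\end{prop}
\pf The additive function $\rho$ is positive on non-zero objects of $\cQ$. So objects of $\cQ$ have finite length and the Krull-Schmidt theorem holds. All isomorphisms below are in $\cQ$, where sheaves of finite length vanish.

Let $C$ be a non-zero effective divisor and $\cN$ a line bundle. Then $\cN|_C\simeq\cO_C$, since both are subsheaves of finite colength in $\cO_C(nH)$ for $n\gg0$. If $\rho(\cN)=0$, the exact sequence
$$0\lm\cN(C)\lm\cN(C)|_C\lm\cN[1]\lm0$$
in $\mo Y$ shows that $\cN(C)\simeq\cO_C$. If $C'$ is effective with $\rho(C')=\rho(C)$, we may take $\cN=\cO(C'-C)$ to get $\cO_C\simeq\cO(C')\simeq\cO_{C'}$. Thus $\cO_C$ depends only on $\rho(C)$. Also $\cO_{C+C'}\simeq\cO_C\oplus\cO_{C'}$ when $C$ and $C'$ have no common component.

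For $n\gg0$, both $\cO(nH)$ and $\cL(nH)$ are very ample. Choose corresponding divisors $C,C'$, so that $\rho(C)=m$ and $\rho(C')=m+1$, say. By the above, $\cO_C^{m+1}\simeq\cO_{C'}^m$. The Krull-Schmidt theorem gives $\cO_C\simeq P^m$ for some object $P$. Since $\rho(P)=1$, it is simple.

The exact sequence $0\lm\cO_{jC}\lm\cO(-jC)[1]\lm\cO[1]\lm0$ now gives $\cO(-jnH)[1]\simeq P^{jm}$ for all $j>0$. By lemma~\ref{lres}i), every object of $\cQ$ is a subquotient of a finite sum of copies of $P$, and so is itself such a sum.\epf

\section{Growth}

In this section we separate $D$ from the fields on Artin's list. The next theorem implies that $D$ is not amenable in the sense of Elek [El].

\begin{thm}\label{texpand}
There is a finite dimensional $k$-subspace $V\subset D$ such that
$$\dim_kWV\geq\Bigl(1+\frac1{2e}\Bigr)\dim_kW$$
for every finite dimensional $k$-subspace $W$ of a right $D$-module.
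\end{thm}

We need a bound on sections which is linear in the rank.

\begin{lemma}\label{lsections}
If $E$ is globally generated and $E\otimes\cL^{-1}\in\cF(k)$, then $h^0(E)\leq(2e+1)\rk E$.
\end{lemma}
\pf Every subsheaf $E'\subseteq E$ has $c_1(E').H\leq e\rk E'$. As $2H^2>e$, we get $H^0(E(-2H))=0$. For general $C\in|2H|$, the restriction $E|_C$ is a globally generated vector bundle of degree at most $2e\rk E$ on a smooth curve. It contains a trivial subsheaf of full rank, so $h^0(E)\leq h^0(E|_C)\leq\rk E+\deg E|_C$.\epf

\noindent\textbf{Proof of theorem~\ref{texpand}.} Let $P=\cL^{-1}[1]$ and $P'=\cL^{-1}(-nH)[1]$. By proposition~\ref{pintegral} we may identify $D$ with $\End_{\cQ}(P)$. Then $\Hom_{\cQ}(P',P)$ is a left $D$-space of dimension $1+n\rho(H)$. On the other hand, the dimension of $\Hom_Y(P',P)=H^0(\cO(nH))$ grows quadratically. So for a fixed large $n$, a $k$-basis $b_1,\ldots,b_s$ of the latter satisfies a relation
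$$\sum_iv_ib_i=0\quad\text{in }\cQ,$$
with $v_i\in D$ not all zero. Let $V$ be the span of the $v_i$.

Suppose first that $W\subset D$, and put $U=WV$. Taking a common denominator, we find a map $\sigma:P\lm\tilde{P}$ in $\mo Y$, invertible in $\cQ$, such that each $\sigma u$ with $u\in U$ comes from a map in $\mo Y$. We may assume that $\tilde{P}$ has no one-dimensional submodule, so that maps to $\tilde{P}$ are determined by their images in $\cQ$. Embed $\tilde{P}$ in $N[1]$ with $N\in\cF(k)$. We obtain an injective linear map
$$\theta:U\lm\Hom_Y(P,N[1])=H^0(N\otimes\cL)$$
with $\sum_i\theta(wv_i)b_i=0$ for all $w\in W$.

Let $E\subseteq N\otimes\cL$ be the subsheaf generated by $\theta(U)$. The surjection $U\otimes\cO_S\lm E$ kills the image of
$$W\otimes\cO(-nH)\lm U\otimes\cO_S,\qquad w\mapsto\sum_iwv_i\otimes b_i.$$
At $x\in S$ this map is right multiplication by $\sum_ib_i(x)v_i$. For general $x$ this element of $D$ is non-zero, as the $b_i$ are independent over $k$. Hence $\rk E\leq\dim U-\dim W$. By lemma~\ref{lsections},
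$$\dim U\leq h^0(E)\leq(2e+1)(\dim U-\dim W),$$
which is the required inequality.

In general $W\subset D^r$ and we use induction on $r$. Let $W'=W\cap D^{r-1}$ and let $W''$ be the image of $W$ in $D^r/D^{r-1}$. Then $\dim WV\geq\dim W'V+\dim W''V$.\epf

We say that a $k$-algebra $A$ has {\em subexponential growth} if $\limsup_j(\dim U^j)^{1/j}\leq1$ for every finite dimensional subspace $U$. A domain with this property contains no free algebra on two generators, so it has a quotient division ring $Q(A)$.

\begin{cor}\label{cnotlist}
If $A$ is a domain of subexponential growth, there is no $k$-algebra homomorphism $D\lm M_n(Q(A))$. Hence $D$ is not finite over its centre, is not birationally ruled, and is not the function field of a noetherian connected graded domain.
\end{cor}
\pf Given such a homomorphism, let $a\in A$ be a common left denominator for the entries of the matrices in $V$. Let $U\subset A$ be spanned by $1$, $a$ and the numerators. The space of row vectors $W=(U^ja)^{\oplus n}$ satisfies $WV\subseteq(U^{j+1})^{\oplus n}$. So $\dim U^{j+1}\geq(1+\frac1{2e})\dim U^j$ for all $j$, a contradiction.

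A division algebra finite over its centre embeds in a matrix ring over a commutative field. The birationally ruled fields are function fields of graded domains of Gelfand-Kirillov dimension three [A]. Noetherian connected graded algebras have subexponential growth by [SZ, theorem~0.1]. So the first assertion applies in all three cases.\epf

\section{Transcendence degree}

We now show that in other respects $D$ behaves like the function field of a surface. Write $D^e=D\otimes_kD^{op}$. The {\em homological transcendence degree} of Yekutieli and Zhang [YZ] is the injective dimension of $D^e$ over itself.

\begin{prop}\label{pCY}
$D$ is 2-Calabi-Yau, that is, it is a perfect $D^e$-module and $\RHom_{D^e}(D,D^e)\simeq D[-2]$. It is finitely generated as a division algebra and has homological transcendence degree two.
\end{prop}
\pf The dg category $D^b(\coh S)$ is homologically smooth and 2-Calabi-Yau as a bimodule, because $\omega_S$ is trivial. By (T2), the same holds for $D^b(\mo Y)$. The functor $D^b(\mo Y)\lm D^b(\cQ)=D^b(\mo D)$ is a Verdier localisation [Mi, theorem~3.2]. Keller [Ke, proposition~3.10] shows that homological smoothness and the bimodule Calabi-Yau property pass to localisations. This proves the first assertion.

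In particular $D$ has projective dimension two over $D^e$. For bimodules $M,N$ we have $\Ext^i_{D^e}(M,N)=\Ext^i_{D^e}(D,\Hom_D(M,N))$, so $D^e$ has global dimension two. As $\Ext^2_{D^e}(D,D^e)\neq0$, its injective dimension is also two.

Since $D$ is perfect, the kernel of the multiplication map $D\otimes_kD\lm D$ is generated by finitely many elements $d_i\otimes1-1\otimes d_i$. If $D'$ is the division subalgebra generated by the $d_i$, then $D\otimes_{D'}D\lm D$ is bijective. Hence $D'=D$.\epf

\begin{lemma}\label{lG0}
Let $\kappa\supseteq k$ be a field. Then $D\otimes_k\kappa$ is right noetherian, and $\mo(D\otimes_k\kappa)$ is the quotient of $\mo Y_\kappa$ by the Serre subcategory of iterated extensions of the objects $T_\kappa$, where $T\in\mo Y$ is simple of dimension one. Consequently there are isomorphisms
$$G_0(D\otimes_k\kappa)/\Z[D\otimes_k\kappa]\simeq K_0(S_\kappa)/K_0(S),$$
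compatible with field extension and with transfer along finite extensions.
\end{lemma}
\pf Let $\cN\subset\Mod Y$ consist of the unions of modules of dimension at most one. By proposition~\ref{pintegral}, $\Mod Y/\cN\simeq\Mod D$. The quotient functor is exact and has a fully faithful right adjoint, and both functors extend to objects with a $\kappa$-action. So $\Mod(D\otimes_k\kappa)$ is the quotient of the locally noetherian category $\Mod Y_\kappa$ by the objects whose underlying $Y$-module lies in $\cN$. A noetherian object of this kind is a quotient of some $M_\kappa$ with $\dim M\leq1$, and $M$ has finite length. If $T$ is simple then $\End T=k$, so the $Y$-submodules of $T_\kappa$ correspond to $k$-subspaces of $\kappa$. Thus $T_\kappa$ is simple in $\Mod Y_\kappa$, and the first assertion follows.

For the second, use the localisation sequence of Grothendieck groups, the equality $K_0(\mo Y_\kappa)=K_0(S_\kappa)$, and the fact that $K_0(S)$ is generated by $[\cO_Y]$ and the classes $[T]$.\epf

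\begin{prop}\label{pcentraliser}
The centraliser of any $z\in D\setminus k$ is a commutative field, finite over $k(z)$. The centre of $D$ is $k$.
\end{prop}
\pf Let $\kappa=k(z)$ act on $D$ by left multiplication. This makes $D$ a simple right $D\otimes_k\kappa$-module whose endomorphism ring is the centraliser. It is the cokernel of left multiplication by $z\otimes1-1\otimes z$ on the domain $D\otimes_k\kappa$, so its class in $G_0$ is zero. By lemma~\ref{lG0} it is the image of an object $M\in\mo Y_\kappa$ with $\rho(M)=0$.

By lemma~\ref{lnoeth}, $M$ has finite length, so we may replace it by a composition factor and assume it is simple. The endomorphism ring of a simple object does not change on passing to a quotient category in which it is non-zero. So the centraliser is $\End_{Y_\kappa}(M)$, which is finite over $\kappa$. It is commutative by Tsen's theorem. As $D$ is not commutative, $z$ is not central.\epf

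Theorem~\ref{tfield} follows from propositions~\ref{pintegral}, \ref{pCY}, \ref{pcentraliser} and corollary~\ref{cnotlist}.

\section{Moduli}

In this section $k=\C$ and $S$ is a K3 surface, with non-zero 2-form $\omega$. For a finitely generated field $\kappa\supseteq\C$, put $Z_S(\kappa)=CH_0(S_\kappa)/CH_0(S)$. The group $K_0(S_\kappa)$ is filtered with factors $\Z$, $\mathrm{Pic}\,S_\kappa=\mathrm{Pic}\,S$ and $CH_0(S_\kappa)$. So $Z_S(\kappa)=K_0(S_\kappa)/K_0(S)$, and by lemma~\ref{lG0} this is determined by $D$.

Recall Mumford's homomorphism $Z_S(\kappa)\lm\Omega^2_{\kappa/\C}$, written $\zeta\mapsto\zeta^*\omega$ [Mu]. On $\kappa$-rational points it is the pull-back of forms. It commutes with field extension and takes transfers to traces. If $\kappa=\C(V)$ with $V$ smooth and projective, and $\zeta$ is the restriction of a cycle $\Gamma$ on $V\times S$, then $\zeta^*\omega$ is the image of $\omega$ under $\Gamma^*:H^2(S)\lm H^2(V)$.

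\vspace{2mm}
\noindent\textbf{Proof of theorem~\ref{tmoduli}.} An isomorphism of function fields gives isomorphisms $\psi:Z_{S'}(\kappa)\lm Z_S(\kappa)$ compatible with extension and transfer. Let $\eta\in Z_S(\C(S))$ and $\eta'\in Z_{S'}(\C(S'))$ be the generic points. Extend $\psi(\eta')$ and $\psi^{-1}(\eta)$ to cycles $\Gamma$ and $\Gamma'$ on the product of the two surfaces. Then $\Gamma^*\omega=a\omega'$ and $\Gamma'^*\omega'=a'\omega$ for some $a,a'\in\C$.

We claim that $\psi(\zeta)^*\omega=a\,\zeta^*\omega'$ for all $\kappa$ and all $\zeta\in Z_{S'}(\kappa)$. Using transfers, we reduce to the case of a rational point. Using field extension, we may then assume that $\kappa$ is the residue field of a point of $S'$ and $\zeta$ is that point. For the generic point the claim is the definition of $a$. For any other point $\Omega^2_{\kappa/\C}=0$.

Taking $\zeta=\psi^{-1}(\eta)$ gives $aa'=1$. The maps $\Gamma^*$ and $\Gamma'^*$ restrict to morphisms of integral Hodge structures between the transcendental lattices. An endomorphism of such a lattice is determined by its effect on the 2-form, so these morphisms are mutually inverse.

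A fixed integral Hodge structure carries countably many integral forms, and each has countably many embeddings in the K3 lattice. By the Torelli theorem [Hu16, chapter~7], there are only countably many possibilities for $S'$, and hence for $(S',H')$.\epf

\part{Deformations of commutative surfaces}

In this part we prove theorem~\ref{tdeform}, and we keep its notation. The category $D^b(\coh X)$ contains a second copy of $\coh X$, obtained by a Fourier-Mukai transform along the elliptic fibres. When $X$ deforms to $S$ the fibration disappears. The second copy still deforms, but loses its points, and we show that it becomes $\mo Y$.

\section{A family of hearts}\label{sfamily}

Let $\cC$ be an $R$-linear abelian category. We write $M[t^n]$ for the kernel of $t^n$ on $M$, and call $M$ {\em $t$-regular} if $M[t]=0$. We say $\cC$ is {\em flat} if every object is a quotient of a $t$-regular one. The {\em closed fibre} is the subcategory of objects killed by $t$. The {\em generic fibre} is obtained by tensoring all Hom modules with $\K$. The {\em geometric generic fibre} is the direct limit, over finite extensions $\K'\subset k$, of the categories of objects of the generic fibre with a $\K'$-action.

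Let $f$ be the class of an elliptic fibre and put $d(E)=c_1(E).f$. The relative Poincar\'e sheaf defines an auto-equivalence $\Phi$ of $D^b(\coh X)$ with the following properties [Br98, theorem~5.3 and section~6].
\begin{itemize}
\item $\rk\Phi E=d(E)$ and $d(\Phi E)=-\rk E$.
\item The classes $\cT_0=\{E\,|\,\Phi E\text{ is a sheaf}\}$ and $\cF_0=\{E\,|\,\Phi E[1]\text{ is a sheaf}\}$ form a torsion pair in $\coh X$. So $\Phi$ identifies the tilt $\cC_0$ with $\coh X$.
\item For a point $x$, the object $\Phi^{-1}\cO_x[-1]$ is a rank one torsion-free sheaf of degree zero on a fibre.
\end{itemize}
Sheaves of finite length lie in $\cT_0$. Since the fibres are integral, $\cO_X(nH)\in\cT_0$ and $\cO_X(-nH)\in\cF_0$ for $n>0$.

Let $\cT_{\cS}$ consist of the coherent sheaves $E$ on $\cS$ with $E/tE\in\cT_0$. It is closed under quotients and extensions, so it is the torsion class of a torsion pair $(\cT_{\cS},\cF_{\cS})$ in $\coh\cS$. We define $\cC$ to be the tilt.

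For $n>0$, a map from a sheaf in $\cT_{\cS}$ to $\cO(-nH)$ vanishes modulo every power of $t$. So $\cO(-nH)\in\cF_{\cS}$. Hence (T2) gives $D^b(\cC)\simeq D^b(\coh\cS)$, and lemma~\ref{lres}i) holds in $\cC$ with the same proof.

\begin{lemma}\label{lclosed}
$\cC$ is flat and its closed fibre is $\cC_0\simeq\coh X$. In particular, an object killed by a power of $t$ is noetherian.
\end{lemma}
\pf Let $i:X\lm\cS$ be the inclusion. The functor $i_*$ preserves both classes of the torsion pairs, so it gives an exact functor $\cC_0\lm\cC$ which reflects isomorphisms. Its left adjoint is $\tH^0Li^*$. Since $i_*Li^*M$ is the cone of $t$ on $M$, the unit of the adjunction is $M\lm M/tM$. This is invertible when $t$ kills $M$, and the triangle identities show that the counit is invertible too. So $\cC_0$ is the closed fibre.

The object $\cO(-nH)[1]$ is $t$-regular, as the cone of $t$ on it lies in $\cC$. By lemma~\ref{lres}i), every object is a quotient of a subobject of a sum of these. So $\cC$ is flat.\epf

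The next lemma is where the completeness of $R$ is used.

\begin{lemma}\label{llangton}
For $M\in\cC$, the chain $M[t^n]$ stabilises. Equivalently, $t^nM$ is $t$-regular for $n\gg0$.
\end{lemma}
\pf The property passes to subobjects and extensions, so we may assume $M=N[1]$ with $N\in\cF_{\cS}$. The quotient of the sheaf $N$ by its $t$-power torsion is isomorphic to a subsheaf $t^jN$, so we may also assume that $N$ is $R$-flat. Put $N_n=N/t^nN$. The cone of $t^n$ on $M$ is $N_n[1]$. Hence $M[t^n]$ is the largest subsheaf of $N_n$ in $\cT_{\cS}$, and $t:M[t^{n+1}]\lm M[t^n]$ is induced by the reduction $N_{n+1}\lm N_n$.

The images of the $M[t^n]$ in the noetherian object $M/tM$ are constant for $n\geq m$, say. Put $M'=t^mM\simeq M/M[t^m]$. Then $M'[t^n]\subseteq tM'$ for all $n$, so $t:M'[t^{n+1}]\lm M'[t^n]$ is an epimorphism. By (T1) the $M'[t^n]$ are sheaves in $\cT_{\cS}$, and these epimorphisms are surjections of sheaves. Let $I_n\subseteq N_n$ be the sheaf image of $M'[t^n]$. Then $I_n\in\cT_{\cS}$ and $I_{n+1}$ maps onto $I_n$.

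Grothendieck's existence theorem, applied to the quotients $N_n/I_n$, gives a subsheaf $I\subseteq N$ with image $I_n$ in each $N_n$. By the Artin-Rees lemma, $I/tI$ is a quotient of $I_n$ for large $n$. So $I\in\cT_{\cS}$, and therefore $I=0$. Thus the monomorphism $M'[t]\lm M[t]$ is zero, and $M'$ is $t$-regular.\epf

Let $\cA_{\K}$ be the tilt at slope zero of $\coh\cS_{\K}$. It is noetherian, by the proof of lemma~\ref{lnoeth}. As $S$ has Picard number one, the first Chern class of a complex $E$ on $\cS$ is numerically a rational multiple of $H$ on $S$, and hence the same multiple on $X$. So there is a constant $c>0$ with
\begin{equation}\label{erank}
\rk\Phi(Li^*E)=d(Li^*E)=c\,\rho(E_{\K}).
\end{equation}

\begin{lemma}\label{lgeneric}
Restriction to $\cS_{\K}$ identifies the generic fibre of $\cC$ with $\cA_{\K}$.
\end{lemma}
\pf We first check that restriction respects the torsion pairs. Let $E\in\cT_{\cS}$. A non-zero torsion-free quotient of $E_{\K}$ extends to an $R$-flat quotient $G$ of $E$. Then $\Phi(G/tG)$ is a sheaf with $d=-\rk G<0$. As $f$ is nef, this sheaf has positive rank, so $\rho(G_{\K})>0$ by (\ref{erank}).

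Now let $E\in\cF_{\cS}$. A non-zero subsheaf of $E_{\K}$ has the form $N_{\K}$ for an $R$-flat subsheaf $N\subseteq E$. It is not of finite length, since otherwise $N\in\cT_{\cS}$. By lemma~\ref{llangton}, some $M'=t^m(N[1])$ is $t$-regular. Then $\Phi(Li^*M')$ is a sheaf, and (\ref{erank}) gives $-\rho(N_{\K})=\rho(M'_{\K})\geq0$. So $E_{\K}$ is torsion-free and has no subsheaf of positive degree.

Restriction is therefore t-exact. It tensors Hom modules with $\K$, by flat base change. Any object of $\cA_{\K}$ extends to a complex on $\cS$, and applying $\tH^0$ gives an extension in $\cC$.\epf

\noindent\textbf{Proof of theorem~\ref{tdeform}i).} Let $U_1\subseteq U_2\subseteq\cdots$ be subobjects of $M\in\cC$. By lemma~\ref{lgeneric} we may assume that they have the same generic fibre. Then each $U_j/U_1$ is killed by a power of $t$. By lemma~\ref{llangton} they all lie in a single $(M/U_1)[t^n]$, which is noetherian. So $\cC$ is noetherian.

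For a finite extension $\K'$, pull-back and push-forward along $\cS_{\K'}\lm\cS_{\K}$ respect the slope torsion pairs. As in lemma~\ref{lbase}, the objects of $\cA_{\K}$ with a $\K'$-action form $\cA_{\K'}$. The direct limit of these categories is $\cA_k=\mo Y$. The remaining assertions were proved above.\epf

The dimension of a $Y$-module is the dimension of its characteristic variety, in the following sense.

\begin{prop}\label{pdim}
If $M\in\cC$ is non-zero and $t$-regular, then the support of the sheaf $\Phi(M/tM)$ on $X$ has dimension $\dim M_k$.
\end{prop}
\pf The object $M/tM=Li^*M$ is non-zero by Nakayama's lemma. By (\ref{erank}), the support is $X$ exactly when $\rho(M_k)>0$. If the sheaf had finite length $l>0$, then $\rho(M_k)=0$ and $c_1(Li^*M)=-lf$. This is impossible as $f.H>0$.\epf

\begin{cor}\label{cgeneral}
Let $(S,H)$ be a very general complex primitively polarised K3 surface of degree $2g\geq4$. For a suitable identification of $\C$ with the algebraic closure of $\overline{\mathbb{Q}}((t))$, it is the geometric generic fibre of a family as in theorem~\ref{tdeform}, with $H.f=1$.
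\end{cor}
\pf These surfaces are the fibres of a smooth projective family over a smooth irreducible variety $B$ defined over $\overline{\mathbb{Q}}$ [Hu16, chapters~5 and 6]. A very general complex point of $B$ lies over the generic point, and the corresponding surface has Picard number one.

Let $X$ be a smooth Weierstrass K3 surface over $\overline{\mathbb{Q}}$, with section $s$. The divisor $s+(g+1)f$ is primitive and ample of degree $2g$, so it gives a point of $B$. Sending \'etale coordinates at this point to algebraically independent power series gives a map $\spec\overline{\mathbb{Q}}[[t]]\lm B$ which hits the generic point. Both $\C$ and the algebraic closure of $\overline{\mathbb{Q}}((t))$ are algebraically closed extensions of $\overline{\mathbb{Q}}(B)$ with the cardinality of the continuum, so they are isomorphic over $\overline{\mathbb{Q}}(B)$.\epf

\section{Specialising the function field}

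In this section we assume $H.f=1$ and prove theorem~\ref{tdeform}ii). Every line bundle on $S$ specialises to $X$, so $H$ is primitive on $S$. Hence $\rho(H)=1$ and $c=1$ in (\ref{erank}).

Let $L=\cO_{\cS}(H)$, a $t$-regular object of $\cC$. We may take $\cO_Y=L_k$. Let $\cQ_{\K}$ be the quotient of $\cA_{\K}$ by the objects with $\rho=0$, and put $D_{\K}=\End_{\cQ_{\K}}(L_{\K})$. For $M\in\cA_{\K}$, a submodule of $M_k$ with quotient of dimension at most one contains such a submodule defined over $\K$, namely the intersection of its finitely many Galois conjugates. It follows that
$$\Hom_{\cQ_{\K}}(M,L_{\K})\otimes_{\K}k=\Hom_{\cQ}(M_k,\cO_Y).$$
So $D=D_{\K}\otimes_{\K}k$, and $\Hom_{\cQ_{\K}}(M,L_{\K})$ has dimension $\rho(M)$ over $D_{\K}$.

For $M\in\cC$ put $r(M)=\rk\Phi(M/tM)$. By (\ref{erank}), $r(M)=\rho(M_{\K})+\rk\Phi(M[t])$. The first formula shows that the objects with $r=0$ are closed under quotients and extensions, and the second that they are closed under subobjects. Write $\hom$ for morphisms in the quotient of $\cC$ by these objects. Put $\Omega=k_0(X)$, and identify it with the generic stalk of the rank one sheaf $\Phi(L/tL)$.

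\begin{lemma}
The ring $\Lambda=\hom(L,L)$ is the ring of a discrete valuation on $D_{\K}$, with uniformiser $t$. Its residue ring $\kappa$ is a subfield of $\Omega$.
\end{lemma}
\pf A quotient of $M_{\K}$ with $\rho=0$ extends to a $t$-regular quotient of $M$, and this has $r=0$. Hence $\hom(M,L)[t^{-1}]=\Hom_{\cQ_{\K}}(M_{\K},L_{\K})$. Since $L$ is $t$-regular, $t$ acts injectively on $\hom(M,L)$ and there is an embedding
\begin{equation}\label{ereduce}
\hom(M,L)/t\hom(M,L)\hookrightarrow\hom(M/tM,L/tL)=\Hom_X(\Phi(M/tM),\Omega).
\end{equation}
If $u\in\Lambda$ is not divisible by $t$, then its cokernel has $r=0$. So $u$ is an epimorphism, and it is invertible because $L$ is noetherian. If $u$ is divisible by every $t^n$, then the images of the $t^{-n}u$ increase to a subobject $I$ with $I=tI$. Then $r(I)=0$, so $u=0$. Thus every non-zero element of $D_{\K}=\Lambda[t^{-1}]$ is a power of $t$ times a unit of $\Lambda$, and (\ref{ereduce}) embeds $\Lambda/t\Lambda$ in $\Omega$.\epf

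\noindent\textbf{Proof of theorem~\ref{tdeform}ii).} It remains to show $\kappa=\Omega$. Let $\eta\in X(\Omega)$ be the generic point, and put $\cP=\Phi^{-1}\cO_\eta[-1]$. This is a line bundle of degree zero on a fibre of $X_\Omega$, so it is pure with Hilbert polynomial $n$.

For $n>0$ let $P_n=\cO_{\cS}(-nH)[1]$. Choosing a map $L^n\lm P_n$ which is invertible in $\cQ_{\K}$ embeds $\hom(P_n,L)$ in $\Lambda^n$, so it is a free $\Lambda$-module of rank $n$. By (\ref{ereduce}), its reduction modulo $t$ is an $n$-dimensional $\kappa$-subspace
$$W_n\subseteq\Hom_X(\Phi(P_n/tP_n),\Omega)=H^0(X_\Omega,\cP(nH)).$$
Sections of $\cO_X(nH)$ lift to $\cS$, so $\bigoplus W_n$ is a graded module over the homogeneous coordinate ring of $X_\kappa$. Let $G$ be the associated quasi-coherent sheaf on $X_\kappa$. It is an $\cO_{X_\kappa}$-submodule of $\cP$, and $W_n\subseteq H^0(G(nH))$.

Let $G'\subseteq G$ be a non-zero coherent subsheaf. Its Hilbert polynomial is at most $n$, and the map $G'_\Omega\lm\cP$ is non-zero. So the kernel of this map has finite length, and is the largest subsheaf of finite length in $G'_\Omega$. It is therefore defined over $\kappa$, and it vanishes because $G'$ embeds in $\cP$. Hence $G_\Omega\lm\cP$ is injective. As $\dim_\kappa W_n=n$ for all $n$, it is an isomorphism.

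It follows that $\Phi(G)[1]$ is a complex on $X_\kappa$ whose base change to $\Omega$ is $\cO_\eta$. So the generic point $\spec\Omega\lm X$ factors through $\spec\kappa$, and $\kappa=\Omega$.\epf

\vspace{5mm}
\textbf{\large References}

\begin{itemize}
\item[{[ABP]}] D. Arinkin, J. Block, T. Pantev, ``$*$-quantizations of Fourier-Mukai transforms'', Geom. Funct. Anal. \textbf{23} (2013), p.1403-82
\item[{[A]}] M. Artin, ``Some problems on three-dimensional graded domains'', in Representation theory and algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{238}, p.1-19
\item[{[AZ01]}] M. Artin, J. Zhang, ``Abstract Hilbert schemes'', Algebr. Represent. Theory \textbf{4} (2001), p.305-94
\item[{[BV]}] A. Bondal, M. Van den Bergh, ``Generators and representability of functors in commutative and noncommutative geometry'', Mosc. Math. J. \textbf{3} (2003), p.1-36
\item[{[Br98]}] T. Bridgeland, ``Fourier-Mukai transforms for elliptic surfaces'', J. Reine Angew. Math. \textbf{498} (1998), p.115-33
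\item[{[Br08]}] T. Bridgeland, ``Stability conditions on K3 surfaces'', Duke Math. J. \textbf{141} (2008), p.241-91
\item[{[CI]}] D. Chan, C. Ingalls, ``The minimal model program for orders over surfaces'', Invent. Math. \textbf{161} (2005), p.427-52
\item[{[CN]}] D. Chan, A. Nyman, ``Non-commutative Mori contractions and $\mathbb{P}^1$-bundles'', arXiv:0904.1717
\item[{[El]}] G. Elek, ``The amenability and non-amenability of skew fields'', Proc. AMS \textbf{134} (2006), p.637-44
\item[{[Gi]}] N. Giacomini, ``Quot spaces in tilted hearts and Hall algebra modules'', arXiv:2606.06276
\item[{[HRS]}] D. Happel, I. Reiten, S. Smal\o, ``Tilting in abelian categories and quasitilted algebras'', Memoirs AMS \textbf{120} (1996)
\item[{[Hu08]}] D. Huybrechts, ``Derived and abelian equivalence of K3 surfaces'', J. Algebraic Geom. \textbf{17} (2008), p.375-400
\item[{[Hu16]}] D. Huybrechts, ``Lectures on K3 surfaces'', Cambridge Univ. Press (2016)
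\item[{[HL95]}] D. Huybrechts, M. Lehn, ``Framed modules and their moduli'', Internat. J. Math. \textbf{6} (1995), p.297-324
\item[{[HL10]}] D. Huybrechts, M. Lehn, ``The geometry of moduli spaces of sheaves'', 2nd ed., Cambridge Univ. Press (2010)
\item[{[Ke]}] B. Keller, ``Deformed Calabi-Yau completions'', J. Reine Angew. Math. \textbf{654} (2011), p.125-80
\item[{[La]}] S. Langton, ``Valuative criteria for families of vector bundles on algebraic varieties'', Ann. of Math. \textbf{101} (1975), p.88-110
\item[{[LB]}] A.-C. Le Bras, ``Espaces de Banach-Colmez et faisceaux coh\'erents sur la courbe de Fargues-Fontaine'', Duke Math. J. \textbf{167} (2018), p.3455-532
\item[{[MS]}] E. Macr\`i, P. Stellari, ``Lectures on non-commutative K3 surfaces, Bridgeland stability, and moduli spaces'', arXiv:1807.06169
\item[{[Mi]}] J. Miyachi, ``Localization of triangulated categories and derived categories'', J. Algebra \textbf{141} (1991), p.463-83
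\item[{[Mu]}] D. Mumford, ``Rational equivalence of 0-cycles on surfaces'', J. Math. Kyoto Univ. \textbf{9} (1969), p.195-204
\item[{[Ra]}] E. Rains, ``The birational geometry of noncommutative surfaces'', arXiv:1907.11301
\item[{[RV]}] I. Reiten, M. Van den Bergh, ``Noetherian hereditary abelian categories satisfying Serre duality'', J. AMS \textbf{15} (2002), p.295-366
\item[{[Ro]}] F. Rota, ``Some Quot schemes in tilted hearts and moduli spaces of stable pairs'', arXiv:2005.02202
\item[{[Sa]}] M. Saor\'in, ``On locally coherent hearts'', Pacific J. Math. \textbf{287} (2017), p.199-221
\item[{[StV]}] J. T. Stafford, M. Van den Bergh, ``Noncommutative curves and noncommutative surfaces'', Bull. AMS \textbf{38} (2001), p.171-216
\item[{[SZ]}] D. Stephenson, J. Zhang, ``Growth of graded noetherian rings'', Proc. AMS \textbf{125} (1997), p.1593-605
\item[{[To]}] Y. Toda, ``Deformations and Fourier-Mukai transforms'', J. Differential Geom. \textbf{81} (2009), p.197-224
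\item[{[YZ]}] A. Yekutieli, J. Zhang, ``Homological transcendence degree'', Proc. London Math. Soc. \textbf{93} (2006), p.105-37
\end{itemize}

\end{document}
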